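\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15.2cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capK}{cap}

\title{\bf K\"ahler--Einstein metrics on quasi-projective manifolds by monotone approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a compact K\"ahler manifold $X$ with $K_X+D$ big. Dang and Vu proved that the conic K\"ahler--Einstein metrics of $(X,(1-\epsilon)D)$ converge weakly to the Berman--Guenancia metric, and that the latter is the unique almost-complete K\"ahler--Einstein metric on $X\setminus D$ when $K_X+D$ is also nef. We give short proofs of both results and of the stability theorem for Monge--Amp\`ere equations behind them. One increasing family of subsolutions, together with the continuity of the volume, replaces the energy estimates and the quantitative domination principle.
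\end{abstract}

\noindent\textbf{\textit{Keywords:}} Monge--Amp\`ere equations, conic K\"ahler--Einstein metrics, almost-complete metrics, subsolutions, Schwarz lemma.

\smallskip
\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U15, 32Q20, 32W20.

\section{Introduction}

Consider a closed positive $(1,1)$-current $\eta$ on a complex manifold of dimension $n$. Suppose that its non-pluripolar power $\eta^n$ is well defined and has, in local coordinates, a density $e^F$ with $F\in L^1_{\rm loc}$. The \emph{Ricci current} of $\eta$ is then $\ric\eta:=-\ddc F$. Only negative curvature occurs in this paper, so we call $\eta$ a \emph{singular K\"ahler--Einstein metric} if $\ric\eta=-\eta$.

From now on $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $D$ is a reduced simple normal crossing divisor on it. When $K_X+D$ is ample, $X\setminus D$ carries a complete K\"ahler--Einstein metric, by Kobayashi \cite{Kob} following Cheng--Yau \cite{CY}. Tian--Yau \cite{TY} treated the case where $K_X+D$ is big, nef and ample modulo $D$, and obtained a metric which is almost complete (Definition~\ref{def-ac}). Assuming only that $K_X+D$ is big, Berman--Guenancia \cite{BG} found by a variational method a unique closed positive current $\omega_D\in c_1(K_X+D)$ of full Monge--Amp\`ere mass with
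\begin{equation}\label{eq-BG}
\ric\omega_D=-\omega_D+[D].
\end{equation}
The first main result of Dang--Vu \cite{DV} links these two constructions.

\begin{theorem}[{\cite[Theorem 1.1]{DV}}]\label{thm-ac}
Assume that $K_X+D$ is big and nef, with non-ample locus $E$. Then $X\setminus D$ carries exactly one almost-complete singular K\"ahler--Einstein metric. Moreover:

(i) it is a smooth K\"ahler metric on $X\setminus(D\cup E)$;

(ii) it is the restriction of a closed positive current $\omega_D\in c_1(K_X+D)$ on $X$ which has full Monge--Amp\`ere mass and satisfies \eqref{eq-BG}.
\end{theorem}

Their second main result does not require nefness. If $K_X+D$ is big and $\epsilon>0$ is small, \cite{BEGZ} provides a unique closed positive current $\omega_\epsilon\in c_1(K_X+(1-\epsilon)D)$ of full mass with
\begin{equation}\label{eq-conic}
\ric\omega_\epsilon=-\omega_\epsilon+(1-\epsilon)[D].
\end{equation}
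Biquard--Guenancia \cite{BiG} asked whether these conic metrics tend to $\omega_D$; see \cite{BiG,Gue20} for answers under further positivity assumptions.

\begin{theorem}[{\cite[Theorem 1.2]{DV}}]\label{thm-conic}
Assume that $K_X+D$ is big. Then $\omega_\epsilon\to\omega_D$ in the sense of currents as $\epsilon\to0^+$.
\end{theorem}

Dang--Vu deduce this from a more general stability theorem \cite[Theorem 5.1]{DV}, which we recover, under slightly weaker hypotheses, as Theorem~\ref{thm-stab}. Their argument uses Fujita approximation, an $L^\infty$-estimate for densities in an Orlicz space, estimates of weighted energies of envelopes, and the quantitative domination principle of \cite{DoVu}. Our purpose is to prove all three theorems without these tools. We use neither the lemmas of \cite{DV} nor the existence and regularity theorems of \cite{BG}.

Let us describe the argument. The currents $\omega_\epsilon+\epsilon[D]$ all lie in the class $c_1(K_X+D)$, and their potentials $v_\epsilon$ all solve the Monge--Amp\`ere equation corresponding to \eqref{eq-BG}. They only fall short in total mass, which is $\vol(K_X+(1-\epsilon)D)$. The usual comparison principle shows that $v_\epsilon$ increases as $\epsilon\searrow 0$. Since the volume is continuous, the limit has full mass. This proves Theorem~\ref{thm-conic}, including the existence of $\omega_D$. If we also subtract $\epsilon\omega$ from the class, then $v_\epsilon$ becomes a subsolution of all nearby equations, and the stability theorem follows from Fatou's lemma. The same functions give the lower bound needed for Theorem~\ref{thm-ac}.

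The closest earlier idea is due to Tsuji \cite[\S2.2]{Tsu09}. For projective pairs, he proved a monotonicity lemma for the K\"ahler--Einstein volume forms of $(X,tD)$, working with Zariski decompositions of $K_X+tD$, and constructed a canonical current by letting $t\to1$. A monotonicity argument also appears in \cite{BiG} in the semipositive case. What we add is that monotonicity and the count of masses together identify the limit on any compact K\"ahler manifold, and that the same family controls arbitrary perturbations of the class. For Theorem~\ref{thm-ac} we keep the scheme of \cite{TY,DV}, namely twisted complete metrics, a standard second order estimate, and a Schwarz lemma. Our version of the Schwarz lemma does not need the assumption of \cite[Theorem 4.1]{DV} that the singular volume form extends smoothly.

Two recent works are related but not used here. Pang--Sun--Wang--Zhou \cite{PSWZ} prove stability in capacity for moving classes and singularity types, when the Monge--Amp\`ere measures are known to converge in total variation. Trusiani \cite{Tru} proves smoothness of log K\"ahler--Einstein metrics on the ample locus, away from the divisor, in big classes that need not be nef.

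\medskip
\noindent\textbf{Conventions.} We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$. This is half the operator used in \cite{DV}; the Ricci current is the same, and the statements are unaffected. We fix a section $s$ defining $D$ and a smooth Hermitian metric on $\mathcal O_X(D)$, with Chern form $\Theta$, such that $|s|\le1$. We set
\[
\psi:=\log|s|^2,\qquad\text{so that}\qquad \Theta+\ddc\psi=[D].
\]
For a K\"ahler metric $g$ we write $\Delta_g:=\tr_g\ddc$. Unless a measure is named, ``almost everywhere'' refers to Lebesgue measure.

\section{Domination principle}\label{sec-dom}

Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For $u\in\PSH(X,\theta)$ we write $\theta_u:=\theta+\ddc u$. All products of currents are non-pluripolar. The \emph{volume} $\vol(\theta)$ is the largest value of $\int_X\theta_u^n$, and $\E(X,\theta)$ is the set of $u$ which attain it. A $\theta$-psh function $w$ has \emph{minimal singularities} if $v-w$ is bounded above for each $v\in\PSH(X,\theta)$. Such a function belongs to $\E(X,\theta)$. We rely on the following standard facts.

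\begin{itemize}
\item[(F1)] The non-pluripolar product is multilinear and puts no mass on pluripolar sets. In particular $T'\ge T\ge0$ implies $T'^n\ge T^n$ for closed currents $T,T'$. If $v\le u+C$ are $\theta$-psh, then $\int_X\theta_v^n\le\int_X\theta_u^n$. Big classes form an open cone on which $\vol$ is continuous. See \cite[\S1]{BEGZ}, \cite{WN}, \cite{Bou02}.

\item[(F2)] Let $u\in\E(X,\theta)$ and $v\in\PSH(X,\theta)$. Then $\int_{\{u<v\}}\theta_v^n\le\int_{\{u<v\}}\theta_u^n$ (comparison principle, \cite[Corollary 2.3]{BEGZ}). If $\theta_u^n(\{u<v\})=0$, then $v\le u$ on $X$ (domination principle, \cite[Proposition 3.11]{DDL} applied to $u$ and $\max(u,v)$).

\item[(F3)] If $\nu\neq0$ is a positive measure with density in $L^p$ for some $p>1$, then $\theta_w^n=e^w\nu$ has a solution $w$ with minimal singularities (\cite[\S\S4, 6]{BEGZ}, \cite[Theorem 1.4]{DDL}).

\item[(F4)] The non-ample (or non-K\"ahler) locus of the class of $\theta$ is a proper analytic set. There is a $\theta$-psh function $\rho$, smooth outside this set and tending to $-\infty$ along it, with $\theta_\rho\ge2\delta\omega$ for some $\delta>0$ \cite[Theorem 3.17]{Bou04}. Thus functions with minimal singularities are locally bounded outside this set.

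\item[(F5)] For fixed $A>0$, each sequence in $\PSH(X,A\omega)$ has a subsequence converging almost everywhere to $+\infty$, to $-\infty$, or to an $A\omega$-psh function. In the last case it also converges in $L^1$. If psh functions converge monotonically almost everywhere to a psh function, they converge in capacity; if they are also locally bounded, their Monge--Amp\`ere measures converge weakly. See \cite{BT} and \cite[Chapters 3, 4, 8]{GZ}.
\end{itemize}

The next lemma is well known; compare \cite[Proposition 4.1]{BG}. The measure $\nu$ in it may have infinite mass.

\begin{lemma}\label{lem-comp}
Let $\nu$ be a positive measure with a measurable density. Suppose that $u\in\E(X,\theta)$ and $v\in\PSH(X,\theta)$ satisfy $\theta_u^n=e^u\nu$ and $\theta_v^n\ge e^v\nu$. Then $v\le u$. In particular, $\theta_u^n=e^u\nu$ has at most one solution in $\E(X,\theta)$.
\end{lemma}

\begin{proof}
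By the comparison principle,
\[
\int_{\{u<v\}}e^v\,d\nu\le\int_{\{u<v\}}\theta_v^n\le\int_{\{u<v\}}\theta_u^n=\int_{\{u<v\}}e^u\,d\nu<\infty .
\]
So $\{u<v\}$ is null for $\nu$, hence for $\theta_u^n$, and the domination principle applies.
\end{proof}

\section{Monotone lower bounds}\label{sec-mono}

Let $\theta$ be as above, and let $f\ge0$ be a bounded measurable function with $\int_Xf\omega^n>0$. We study the equation
\begin{equation}\label{eq-MA}
\theta_u^n=e^u\mu,\qquad u\in\E(X,\theta),\qquad\text{where }\ \mu:=f|s|^{-2}\omega^n .
\end{equation}
Fix a smooth closed real $(1,1)$-form $\sigma\ge\Theta$, so that $\sigma+\ddc\psi\ge0$. We shall use $\sigma=\Theta$ and $\sigma=\Theta+\omega$.

For small $\epsilon>0$ the class of $\theta-\epsilon\sigma$ is big. Since $D$ has simple normal crossings, $e^{\epsilon\psi}\mu$ has density in $L^p$ for $1<p<1/(1-\epsilon)$. By (F3) there is a $(\theta-\epsilon\sigma)$-psh function $w_\epsilon$ with minimal singularities such that
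\begin{equation}\label{eq-approx}
T_\epsilon^n=e^{v_\epsilon}\mu,\qquad\text{where }\ T_\epsilon:=\theta-\epsilon\sigma+\ddc w_\epsilon,\quad v_\epsilon:=w_\epsilon+\epsilon\psi .
\end{equation}

\begin{proposition}\label{prop-main}
Equation \eqref{eq-MA} has a unique solution $u$. As $\epsilon\searrow0$, the functions $v_\epsilon$ are $\theta$-psh and increase to $u$ almost everywhere and in $L^1$.
\end{proposition}

\begin{proof}
For $0\le\epsilon'<\epsilon$, put $v:=w_\epsilon+(\epsilon-\epsilon')\psi=v_\epsilon-\epsilon'\psi$. Then
\[
\theta-\epsilon'\sigma+\ddc v=T_\epsilon+(\epsilon-\epsilon')(\sigma+\ddc\psi)\ge T_\epsilon ,
\]
so (F1) and \eqref{eq-approx} give
\[
(\theta-\epsilon'\sigma+\ddc v)^n\ge e^{v_\epsilon}\mu=e^{v}\,e^{\epsilon'\psi}\mu .
\]
For $\epsilon'>0$, Lemma~\ref{lem-comp} with $\nu=e^{\epsilon'\psi}\mu$ yields $v\le w_{\epsilon'}$, that is, $v_\epsilon\le v_{\epsilon'}$. For $\epsilon'=0$, we learn that $v_\epsilon$ is $\theta$-psh and $\theta_{v_\epsilon}^n\ge e^{v_\epsilon}\mu$.

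Next, \eqref{eq-approx} and the continuity of the volume give
\[
\int_Xe^{v_\epsilon}\,d\mu=\vol(\theta-\epsilon\sigma)\longrightarrow\vol(\theta).
\]
In particular $v_\epsilon$ does not tend to $+\infty$ almost everywhere. By (F5), it increases almost everywhere and in $L^1$ to some $u\in\PSH(X,\theta)$. By monotone convergence, $\int_Xe^u\,d\mu=\vol(\theta)$.

Fix a small $\epsilon_0>0$. By (F4), $v_{\epsilon_0}$ is locally bounded outside a proper analytic set, and therefore so are all $v_\epsilon$ with $\epsilon\le\epsilon_0$. Outside that set, (F5) lets us pass to the limit in $\theta_{v_\epsilon}^n\ge e^{v_\epsilon}\mu$. Since the set is $\mu$-null, we obtain $\theta_u^n\ge e^u\mu$ on $X$. The left side has mass at most $\vol(\theta)$ and the right side has mass exactly $\vol(\theta)$. Hence the two measures are equal and $u\in\E(X,\theta)$. Uniqueness follows from Lemma~\ref{lem-comp}.
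\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conic}]
Take
\begin{equation}\label{eq-KEdata}
\theta:=\Theta-\ric\omega\in c_1(K_X+D),\qquad f:=1,\qquad\sigma:=\Theta .
\end{equation}
Let $0\le\epsilon<1$, and let $T=\theta-\epsilon\Theta+\ddc w$ be a positive current with $T^n=e^F\omega^n$ and $F\in L^1$. Then
\[
\ric T+T-(1-\epsilon)[D]=\ddc\big(w-(1-\epsilon)\psi-F\big).
\]
The left side therefore vanishes if and only if $T^n=e^{w+\epsilon\psi}\mu$ after adding a constant to $w$. It follows that $\omega_\epsilon=T_\epsilon$, and that $\omega_D:=\theta_u$ is the unique solution of \eqref{eq-BG} with full mass. By Proposition~\ref{prop-main},
\[
\omega_\epsilon=\theta+\ddc v_\epsilon-\epsilon[D]\longrightarrow\theta+\ddc u=\omega_D .\qedhere
\]
\end{proof}

\begin{remark}
The proof also shows that $\omega_\epsilon^n$ increases to $\omega_D^n$. The total variation of $\omega_D^n-\omega_\epsilon^n$ is thus exactly $\vol(K_X+D)-\vol(K_X+(1-\epsilon)D)$.
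\end{remark}

\section{Almost complete K\"ahler--Einstein metrics}\label{sec-ac}

This section contains the proof of Theorem~\ref{thm-ac}. We use the notion of \cite{TY} in the form given in \cite{DV}.

\begin{definition}\label{def-ac}
A singular K\"ahler--Einstein metric $\eta$ on a K\"ahler manifold $M$ is \emph{almost complete} if there are a proper analytic set $Z\subset M$, complete K\"ahler metrics $g_j$ on $M$, and positive numbers $t_j\to1$ with the following properties: $\ric g_j\ge-t_jg_j$, the current $\eta$ is a smooth K\"ahler form on $M\setminus Z$, and $g_j\to\eta$ in $\mathcal C^\infty_{\rm loc}(M\setminus Z)$.
\end{definition}

Uniqueness will come from the following variant of Yau's Schwarz lemma \cite{Yau}. The proof is the classical barrier argument. The singular set is harmless because the logarithm of the volume ratio is quasi-psh across it.

\begin{lemma}\label{lem-schwarz}
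Let $(M,g)$ be a connected complete K\"ahler manifold with $\ric g\ge-tg$, where $t>0$. Let $\eta$ be a singular K\"ahler--Einstein metric on $M$ which is a smooth K\"ahler form outside a closed set $Z$ of measure zero. Then $\eta^n\le t^ng^n$ on $M\setminus Z$.
\end{lemma}

\begin{proof}
Write $\eta^n=e^Fg^n$. On all of $M$ we have $\ddc F=\eta+\ric g\ge\eta-tg$, so we may take $F$ quasi-psh. On $M\setminus Z$ it is smooth, and the inequality of arithmetic and geometric means gives
\[
\Delta_gF\ge n\big(e^{F/n}-t\big).
\]
A complete manifold with Ricci curvature bounded below has a smooth proper function $r\ge0$ with $|dr|$ and $|\Delta_gr|$ bounded \cite[Chapter I, Theorem 4.2]{SY}. For $0<\epsilon<1$, set $b:=-2n\log(1-\epsilon r)\ge0$ on the relatively compact open set $U:=\{\epsilon r<1\}$. Then
\[
\Delta_gb=\frac{2n\epsilon\,\Delta_gr}{1-\epsilon r}+\frac{2n\epsilon^2\tr_g(dr\wedge d^cr)}{(1-\epsilon r)^2}\le nC\epsilon\,e^{b/n},
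\]
with $C>0$ independent of $\epsilon$. Put $G:=F-b-n\log(t+C\epsilon)$. On the open set $W:=\{G>0\}\setminus Z$ we have
\[
\Delta_gG\ge n\big(e^{F/n}-(t+C\epsilon)e^{b/n}\big)>0 .
\]
Consequently $G_+:=\max(G,0)$ is subharmonic on $U\setminus Z$.

Since $G_+$ is quasi-psh on $U$, the measure $\ddc G_+\wedge g^{n-1}$ is locally bounded below by a multiple of $g^n$. Its restriction to the null set $Z$ is therefore nonnegative too, so it is a positive measure on $U$. Moreover $G_+$ has compact support in $U$, because $F$ is bounded above on $\overline U$ and $b\to+\infty$ at $\partial U$. By Stokes' formula this measure has mass zero, so it vanishes. As it is strictly positive on $W$, the set $W$ is empty. Thus $G\le0$ on $U\setminus Z$, and letting $\epsilon\to0$ gives $F\le n\log t$ on $M\setminus Z$.
\end{proof}

For existence we start from the classical solution of the Monge--Amp\`ere equation in a K\"ahler class. Let $s_i$ be sections defining the components of $D$, with smooth norms $|s_i|<1$.

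\begin{theorem}[{\cite{CY,Kob,TY}; see also \cite[\S1]{Gue14}}]\label{thm-Kob}
Let $\beta$ be a smooth form in a K\"ahler class. There is $\varphi\in\mathcal C^\infty(X\setminus D)$ such that $g:=\beta+\ddc\varphi$ is a complete K\"ahler metric on $X\setminus D$ and
\[
g^n=e^\varphi|s|^{-2}\omega^n,\qquad g\ge c\,\omega\ \text{ for some }c>0,\qquad\varphi=-\sum_i\log\big(\log|s_i|^2\big)^2+O(1).
\]
\end{theorem}

This $\varphi$ is bounded above, so it extends to a $\beta$-psh function on $X$. The extension lies in $\E(X,\beta)$. To see this we may assume that $\beta$ is a K\"ahler form. For small $a>0$ the function $a\psi$ is $\beta$-psh and $a\psi\le\varphi+O(1)$. Hence (F1) gives $\int_X\beta_\varphi^n\ge\int_X(\beta-a\Theta)^n$, and we let $a\to0$.

Now assume that $K_X+D$ is big and nef. Keep the data \eqref{eq-KEdata}, the solution $u$ of \eqref{eq-MA}, and $\omega_D=\theta_u$. For $0<t\le1$ the class of $\theta+t\omega$ is K\"ahler. Let $\varphi_t$ and $g_t=\theta+t\omega+\ddc\varphi_t$ be given by Theorem~\ref{thm-Kob}. On $X\setminus D$ we have
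\begin{equation}\label{eq-twisted}
\ric g_t=-g_t+t\omega\ge-g_t .
\end{equation}

\begin{lemma}\label{lem-smooth}
On $\Omega:=X\setminus(D\cup E)$ the current $\omega_D$ is a smooth K\"ahler form, and $g_t\to\omega_D$ in $\mathcal C^\infty_{\rm loc}(\Omega)$ as $t\to0$.
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{lem-comp}, $u\le\varphi_t\le\varphi_{t'}$ for $0<t\le t'\le1$. Also
\[
\int_X(e^{\varphi_t}-e^u)\,d\mu=\vol(\theta+t\omega)-\vol(\theta)\longrightarrow0 .
\]
As $f=1$, it follows that $\varphi_t\to u$ almost everywhere. It remains to find uniform estimates on compact subsets of $\Omega$.

Take $\rho$ and $\delta$ from (F4), and fix a small $\epsilon>0$ with $\epsilon\Theta\le\delta\omega$. The function $\phi:=\rho+\epsilon\psi$ is smooth on $\Omega$ and satisfies $\theta+\ddc\phi\ge\delta\omega$. Since $\rho$ is $(\theta-\epsilon\Theta)$-psh and $w_\epsilon$ has minimal singularities, there is a constant $C$ independent of $t$ with
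\begin{equation}\label{eq-C0}
\phi-C\le w_\epsilon+\epsilon\psi\le u\le\varphi_t\le\varphi_1\le C .
\end{equation}

We use $\phi$ as a barrier, as in Tsuji's trick \cite{Tsu88}. Put $\tau:=\tr_{g_t}\omega$. By \eqref{eq-twisted}, the Chern--Lu inequality \cite{Lu,Yau} reads
\[
\Delta_{g_t}\log\tau\ge-1-B\tau,
\]
where $B\ge0$ depends only on an upper bound for the bisectional curvature of $\omega$. Furthermore $\Delta_{g_t}(\varphi_t-\phi)\le n-\delta\tau$ on $\Omega$. With $A:=(B+1)/\delta$, the function $H:=\log\tau-A(\varphi_t-\phi)$ thus satisfies
\[
\Delta_{g_t}H\ge\tau-1-An\qquad\text{on }\Omega .
\]
For fixed $t$, Theorem~\ref{thm-Kob} shows that $\tau$ is bounded above and that $\varphi_t-\phi=(\varphi_t-\epsilon\psi)-\rho$ tends to $+\infty$ along $D\cup E$. So $H$ attains its maximum in $\Omega$, at a point where $\tau\le1+An$. By \eqref{eq-C0}, $H$ is bounded above independently of $t$, and then $\tau\le C'e^{-A\phi}$ with $C'$ independent of $t$.

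On each compact subset of $\Omega$, this bounds $g_t$ from below by a positive multiple of $\omega$, uniformly in $t$. Since $g_t^n\le e^C\mu$, it also bounds $g_t$ from above. Together with \eqref{eq-C0}, these bounds control $\varphi_t$ in $\mathcal C^{1,\alpha}_{\rm loc}(\Omega)$, and hence the density of $g_t^n=e^{\varphi_t}\mu$ as well. The complex Evans--Krylov estimate \cite{Wang} and the Schauder estimates then bound $\varphi_t$ in $\mathcal C^k_{\rm loc}(\Omega)$ for each $k$. Therefore $\varphi_t\to u$ in $\mathcal C^\infty_{\rm loc}(\Omega)$, and the lower bound for $g_t$ passes to $\omega_D$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-ac}]
We saw in Section~\ref{sec-mono} that $\omega_D$ satisfies (ii). Lemma~\ref{lem-smooth} gives (i). Together with \eqref{eq-twisted}, it shows that $\omega_D$ is almost complete on $X\setminus D$, with $Z=E\setminus D$, $t_j=1$ and the metrics $g_{1/j}$.

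For uniqueness we argue as in \cite{TY}. Let $\eta,\eta'$ be almost-complete singular K\"ahler--Einstein metrics on $X\setminus D$, and let $g_j,t_j$ be associated with $\eta'$. Lemma~\ref{lem-schwarz} gives $\eta^n\le t_j^ng_j^n$ almost everywhere, and in the limit $\eta^n\le\eta'^n$. By symmetry the two densities agree almost everywhere. Hence $\eta=-\ric\eta=-\ric\eta'=\eta'$.
\end{proof}

\section{Stability of complex Monge--Amp\`ere equations}\label{sec-stab}

Let $\capK(\cdot,U)$ denote the Bedford--Taylor capacity relative to a coordinate open set $U$. Quasi-psh functions $u_j$ \emph{converge in capacity} to $u$ if
\[
\capK\big(K\cap\{|u_j-u|\ge\delta\},U\big)\longrightarrow0
\]
for all such $U$, all compact $K\subset U$ and all $\delta>0$. Pluripolar sets have capacity zero and are ignored. The sequence is \emph{decreasing in capacity} in the sense of \cite{DV} if instead
\[
\sup_{k\ge j}\ \capK\big(K\cap\{u_j-u_k\le-\delta\},U\big)\longrightarrow0 .
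\]
The first property implies the second, by the triangle inequality and the subadditivity of capacity.

The following statement contains \cite[Theorem 5.1]{DV}, where $f_j$ and $f$ are continuous and $f_j$ increases to $f$.

\begin{theorem}\label{thm-stab}
Let $\theta_j,\theta$ be smooth closed real $(1,1)$-forms in big classes, with $\theta_j\to\theta$ uniformly. Let $f_j,f$ be bounded measurable functions with $0\le f_j\le f$, $\int_Xf\omega^n>0$, and $f_j\to f$ almost everywhere. Suppose that $u_j\in\E(X,\theta_j)$ satisfies
\[
(\theta_j+\ddc u_j)^n=e^{u_j}f_j|s|^{-2}\omega^n .
\]
Then \eqref{eq-MA} has a unique solution $u$, and $u_j\to u$ in $L^1$ and in capacity. In particular $(u_j)$ is decreasing in capacity.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop-main} with $\sigma=\Theta+\omega$. It provides $u$ and the functions $v_\epsilon$. Fix $\epsilon$. For large $j$,
\[
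\theta_j+\ddc v_\epsilon=T_\epsilon+\epsilon[D]+(\theta_j-\theta+\epsilon\omega)\ge T_\epsilon ,
\]
so $(\theta_j+\ddc v_\epsilon)^n\ge e^{v_\epsilon}\mu\ge e^{v_\epsilon}f_j|s|^{-2}\omega^n$. By Lemma~\ref{lem-comp},
\begin{equation}\label{eq-barrier}
u_j\ge v_\epsilon\qquad\text{for all }j\ge j(\epsilon).
\end{equation}

All $u_j$ are $A\omega$-psh for a single constant $A$. By (F5), any subsequence has a further subsequence converging almost everywhere to some $\tilde u$, a priori possibly $\pm\infty$. By \eqref{eq-barrier}, $\tilde u\ge u$ almost everywhere. By Fatou's lemma,
\[
\int_Xe^{\tilde u}\,d\mu\le\lim_{j\to\infty}\vol(\theta_j)=\vol(\theta)=\int_Xe^u\,d\mu .
\]
So $\tilde u$ is not $\pm\infty$; it is a $\theta$-psh function, and it is the $L^1$ limit of the subsequence. The two inequalities also force $\tilde u=u$ almost everywhere with respect to $\mu$, hence with respect to $\theta_u^n$. The domination principle gives $\tilde u\le u$, so $\tilde u=u$. Thus the whole sequence converges to $u$ in $L^1$.

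Finally, by Hartogs' lemma $\hat u_j:=(\sup_{k\ge j}u_k)^*$ decreases to $u$. For $j\ge j(\epsilon)$, \eqref{eq-barrier} gives
\[
\{|u_j-u|\ge\delta\}\subset\{\hat u_j-u\ge\delta\}\cup\{u-v_\epsilon\ge\delta\}.
\]
Both $\hat u_j$ and $v_\epsilon$ converge to $u$ monotonically, hence in capacity by (F5). Letting $j\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

\begin{remark}
The $L^1$ convergence persists if $f_j\le f$ is weakened to $|s|^{2\kappa_j}f_j\le f$ with $0\le\kappa_j\to0$. One only has to replace $v_\epsilon$ by $v_\epsilon+\kappa_j\psi$ in \eqref{eq-barrier} and in the computation before it. This covers the extension of Theorem~\ref{thm-conic}, mentioned in \cite{DV}, to divisors $\sum a_iD_i$ with simple normal crossing support and real coefficients $a_i\le1$. Indeed, with $|s|=\prod|s_i|$ and cone parameters $\epsilon_j\to0$, take
\[
f=\prod_i|s_i|^{2-2a_i},\qquad f_j=f\prod_i|s_i|^{2\epsilon_ja_i},\qquad\kappa_j=\epsilon_j\max_i|a_i| .
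\]
\end{remark}

\end{document}
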